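\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Conserving and gapless skeleton expansions for Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which sums of two-particle-irreducible (2PI) diagrams give a Bose-Einstein condensate both the conservation laws and a self-consistent propagator obeying Goldstone's theorem. The sum of the planar diagrams has both properties to all orders, for any pair potential and any number of species. Its self-energy is one-particle irreducible, and on a finite lattice it converges at weak coupling. For a contact interaction, exactly two partial summations that start from the Bogoliubov theory are gapless: the planar one and the complete one. Hence a gapless summation that contains the Hartree-Fock-Bogoliubov diagrams must contain every diagram. Among finite combinations of 2PI diagrams with arbitrary weights, only the first-order functional of Kita and of Ivanov, Riek, and Knoll is gapless.
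\end{abstract}

\maketitle

\section{Introduction}

A self-consistent approximation obeys the conservation laws when its equations follow from a single functional $\Phi$ of the dressed propagator.\cite{LW60,Baym62} In a phase with broken symmetry, $\Phi$ also depends on the order parameter, and the exact $\Phi$ is the sum of all two-particle-irreducible (2PI) vacuum diagrams.\cite{dDM64,CJT74} In practice one selects a class of these diagrams, such as rings or ladders.

For Bose-Einstein condensates (BECs), the familiar selections violate the Hugenholtz-Pines relation\cite{HP59} and open a gap in the spectrum. This is the dilemma of Hohenberg and Martin.\cite{HM65,Griffin96} Most remedies change the equations. One may define a second propagator outside the self-consistency loop,\cite{HK02} introduce a second chemical potential,\cite{Yukalov06} or impose the Ward identity as a constraint.\cite{PT13,BW17} The last procedure can lose its solutions in infinite volume.\cite{MRS16} Without changing the equations, Kita\cite{Kita05} and Ivanov, Riek, and Knoll\cite{IRK05} obtained a gapless $\Phi$ of first order by reweighting the Hartree-Fock-Bogoliubov (HFB) diagrams.

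Kita went on to higher orders.\cite{Kita09,Kita14} He showed that the Hugenholtz-Pines relation holds identically if $\Phi$ depends on one combination ${\cal G}$ of the propagator and the condensate, and he constructed such functionals for one species through fourth order. They contain diagrams that are not 2PI, so their self-energy is one-particle reducible. His later formulation works with vertex functions, and there the field equation and the Hugenholtz-Pines relation need not agree once approximations are made.\cite{Kita21} To our knowledge, it has remained open whether any 2PI approximation beyond first order can be gapless.

The present paper has two purposes. The first is to exhibit such an approximation, with explicit weights at every order. It consists of the planar diagrams (Theorem~\ref{thm:planar}). It also applies to mixtures, for which Kita's identities turn out to have no solution with the Bogoliubov limit. The second is to show that there is no other choice. The planar and complete series are the only gapless partial summations (Theorem~\ref{thm:two}), and the known first-order functional is the only gapless finite 2PI sum (Theorem~\ref{thm:finite}). The uniqueness theorems require the Hugenholtz-Pines relation only for solutions of the Dyson equation, which is weaker than the identity imposed in Ref.~\onlinecite{Kita14}.

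The existence proof combines 't Hooft's counting of matrix diagrams\cite{tHooft74} with the known fact that Goldstone's theorem survives a large-$N$ limit.\cite{CJP74} The convergence argument is the standard one for planar series.\cite{Tutte63,KNN77} A relative of Theorem~\ref{thm:two} for normal systems is Smith's argument that conservation and crossing symmetry together generate all diagrams.\cite{Smith92} (The word ``planar'' there refers to parquet diagrams, a different class.)

Section~\ref{sec2} fixes the notation and recalls earlier results. Section~\ref{sec3} constructs the planar functional. Section~\ref{sec4} converts Goldstone's theorem into identities among the weights of diagrams, and Sec.~\ref{sec5} proves uniqueness. Section~\ref{sec6} is a summary.

\section{Summary of previous results\label{sec2}}

\subsection{System and basic quantities}

Let $i,j$ run over a finite set $X$ that labels space-time points and species. The action is
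\begin{equation}
S=\sum_{ij}\bar\psi_iK_{ij}\psi_j+S_{\rm int},\quad
S_{\rm int}=\frac12\sum_{ij}V_{ij}\,\bar\psi_i\psi_i\bar\psi_j\psi_j ,
\label{S}
\end{equation}
with $V$ symmetric. The matrix $K$ contains the time derivative, kinetic energy, trap, and chemical potential. A contact interaction is $V_{ij}=\lambda_i\delta_{ij}$.

We write $\psi_{i+}=\psi_i$ and $\psi_{i-}=\bar\psi_i$, call $s=\pm$ the \emph{label} of a field, and put $\alpha=(i,s)$. The quadratic part of $S$ is written $\frac12\psi\cdot\hat K\psi$. Averages are taken with the weight $e^{-(S-J\cdot\psi)/\hbar}$, where $\hbar$ is a dimensionless parameter that counts loops. The condensate and propagator are
\begin{equation}
\Psi_\alpha=\langle\psi_\alpha\rangle,\qquad
\hbar G_{\alpha\beta}=\langle\psi_\alpha\psi_\beta\rangle-\Psi_\alpha\Psi_\beta .
\end{equation}
The blocks $G_{+-},G_{-+}$ are normal, and $G_{++},G_{--}$ are anomalous.

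A \emph{generator} is a Hermitian matrix $T$ on $X$ that commutes with $K$ and has $T_{ij}=0$ unless rows $i$ and $j$ of $V$ coincide. Then $S$ is invariant under $\delta\psi=Q\psi$, with $Q={\rm diag}(T,-T^{\rm T})$. This covers the particle number of each species and the rotations of an SU$(m)$-symmetric gas. For $T=1$, the matrix $Q$ multiplies each field by its label.

\subsection{Effective action}

The effective action is
\begin{equation}
\Gamma=\frac12\Psi\cdot\hat K\Psi+\frac\hbar2{\rm Tr}\bigl(\ln G^{-1}+\hat KG\bigr)+\Phi[\Psi,G],
\end{equation}
where $\Phi=\sum_{L\ge0}\hbar^L\Phi_L$ is ordered by the number $L$ of loops. Stationarity of $\Gamma-J\cdot\Psi$ gives
\begin{equation}
G^{-1}=\hat K+\Sigma,\quad \Sigma=\frac2\hbar\frac{\partial\Phi}{\partial G},\quad
J=\hat K\Psi+\frac{\partial\Phi}{\partial\Psi}.
\label{eom}
\end{equation}

Each vertex of a diagram has two legs labeled $+$ and two labeled $-$. A leg is either the end of a line $G$ or a condensate leg $\Psi$. Vertices with three and four line ends are called \emph{cubic} and \emph{quartic}. A vacuum diagram is 2PI if it has one vertex, or if every division of its vertices into two nonempty sets cuts at least three lines.

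A \emph{skeleton series} is a sum of 2PI diagrams, each with its ordinary Feynman value multiplied by a weight $c$ that is independent of the system. We always take $c=1$ for $L\le1$. Thus $\Phi_0=S_{\rm int}[\Psi]$ and $\Phi_1=\frac12{\rm Tr}\,S_{\rm int}''G$, and the lowest-order propagator is that of the Bogoliubov theory, $G_{\rm B}=(S''[\Psi])^{-1}$. Every skeleton series is conserving, because each diagram separately has the gauge and translation invariance used in Baym's proof.\cite{Baym62}

A \emph{partial summation} is a skeleton series in which each diagram, drawn with explicit interaction lines $V_{ij}$, is either kept or dropped. For a contact interaction, the $2^v$ ways of drawing interaction lines at $v$ vertices have the same value. The weight $c\in[0,1]$ is then the fraction that is kept.

At two loops there are the normal HFB diagrams, the anomalous HFB diagram $\frac12\sum_{ij}V_{ij}G_{i+,j+}G_{i-,j-}$, and the sunset diagrams with two cubic vertices. We denote their contact weights by $c_{\rm n}$, $c_{\rm a}$, and $c_{\rm s}$. A partial summation has $c_{\rm a}=0$ or $1$.

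\subsection{Exact results}

We use the following theorem of Refs.~\onlinecite{dDM64,CJT74}. Consider finitely many bosonic fields with a polynomial action whose Hessian at $\Psi$ is invertible. As formal series in $\hbar$, the exact $G$ and $J$ solve Eq.~(\ref{eom}) with the complete series $c\equiv1$. They also equal the inverse Hessian and the gradient of the one-particle-irreducible action.

Differentiating the invariance of the latter action gives
\begin{equation}
R\equiv G^{-1}Q\Psi+Q^{\rm T}J=\Sigma Q\Psi+Q^{\rm T}\frac{\partial\Phi}{\partial\Psi}=0 .
\label{R}
\end{equation}
For $J=0$ this says that $Q\Psi$ is a zero mode of $G^{-1}$. It is Goldstone's theorem (I) in the terminology of Ref.~\onlinecite{Kita14}, and for a uniform gas it is the Hugenholtz-Pines relation.

We call a skeleton series \emph{gapless} if the formal solution of Eq.~(\ref{eom}) satisfies $R=0$ for every $X$, $K$, $V$, and $\Psi$ with invertible $S''[\Psi]$, and for every generator. Each coefficient of $R$ is a rational function of the data. It therefore makes no difference whether we use complex data or only Hermitian $K$ and $\Psi_-=\Psi_+^*$.

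For $T=1$ it also makes no difference if $R_i=0$ is demanded only at sites without a source. Indeed, couple site $i$ to a new noninteracting site $i'$, shift $K_{ii}$ so that $G$ is unchanged on $X$, and choose $\Psi_{i'}$ to cancel $J_i$. This leaves $R_i$ unchanged.

\subsection{Functionals of ${\cal G}$\label{sec:calG}}

For $T=1$, Kita's combination is
\begin{equation}
{\cal G}_{\alpha\beta}=\hbar G_{\alpha\beta}-(Q\Psi)_\alpha(Q\Psi)_\beta .
\end{equation}
The chain rule gives $R=Q\,(\partial\Phi/\partial\Psi)_{\cal G}$. Hence $R$ vanishes identically in $(\Psi,G)$ if $\Phi=\Phi[{\cal G}]$, as found in Ref.~\onlinecite{Kita14}, and only then. The first-order example for a contact interaction is\cite{Kita05,IRK05,Kita14}
\begin{equation}
\Phi^{\rm K}=\frac12\sum_i\lambda_i\bigl(2{\cal G}_{i+,i-}^2-{\cal G}_{i+,i+}{\cal G}_{i-,i-}\bigr).
\label{PhiK}
\end{equation}
It is the skeleton series with $c_{\rm n}=1$, $c_{\rm a}=-1$, and no diagram with more than one vertex.

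This method cannot be extended to mixtures. Suppose that $R$ vanishes identically for the particle number of every species $a$. Use ${\cal G}^{aa}$, the interspecies blocks $G^{ab}$, and $\Psi$ as variables. The $a$ component of the identity for species $a$ says that $\Phi$ does not depend on $\Psi^a$. So $\Sigma^{ba}$ is independent of $\Psi$. The $b$ component reads $\Sigma^{ba}Q\Psi^a=0$ for all $\Psi^a$, which forces $\Sigma^{ba}=0$. But the Bogoliubov theory has $\Sigma^{ba}\propto V_{ba}\Psi^b\Psi^a$. No $\Phi$ with the correct lowest order, 2PI or otherwise, satisfies these identities when the species interact.

\section{Obtaining $\Phi$ from planar diagrams\label{sec3}}

Given a diagram with interaction lines, we proceed as follows.
\begin{itemize}
\item[(i)] Shrink each interaction line $V_{ij}$ to a point, and arrange its legs counterclockwise in the order $\bar\psi_i,\psi_i,\bar\psi_j,\psi_j$.
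\item[(ii)] Erase the condensate legs.
\item[(iii)] Call the diagram \emph{planar} if the result can be drawn on a sphere without crossings and with these cyclic orders.
\end{itemize}
Let $\Phi^{\rm pl}$ be the sum of the planar 2PI diagrams with their ordinary Feynman values.

All diagrams with $L\le1$ are planar, as are the Hartree and Fock diagrams. The two lines of the anomalous HFB diagram cross. For a contact interaction, the two ways of drawing the interaction line give the two cyclic orders at a cubic vertex, so two of the four versions of a sunset are planar. Thus
\begin{equation}
c_{\rm n}=1,\qquad c_{\rm a}=0,\qquad c_{\rm s}=\tfrac12 .
\label{plweights}
\end{equation}

\begin{theorem}\label{thm:planar}
The series $\Phi^{\rm pl}$ is conserving and gapless for every action of the form (\ref{S}) and every generator. For fixed $X$, $K$, $V$, and $\Psi$ with $S''[\Psi]$ invertible, there is $\hbar_0>0$ such that for $|\hbar|<\hbar_0$ the series converges near $G_{\rm B}$, and Eq.~(\ref{eom}) has an analytic solution with $R=0$.
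\end{theorem}

\noindent\emph{Proof.} Replace $\psi_i$ and $\bar\psi_i$ by $N\times N$ matrices, $N\ge2$, with the action
\begin{equation}
S_N=N\,{\rm tr}\Bigl[\sum_{ij}K_{ij}\bar\psi_i\psi_j+\frac12\sum_{ij}V_{ij}\bar\psi_i\psi_i\bar\psi_j\psi_j\Bigr].
\end{equation}
Expand about the background $\Psi_\alpha{\bf 1}$, with the source term $N\sum_\alpha J_\alpha{\rm tr}\,\psi_\alpha$. Invariance under conjugation forces the connected average of $(\psi_\alpha)_{kl}(\psi_\beta)_{pq}$ to be
\begin{equation}
\frac\hbar N\Bigl[G_{\alpha\beta}\,\delta_{kq}\delta_{lp}+\frac1N(G^0-G)_{\alpha\beta}\,\delta_{kl}\delta_{pq}\Bigr].
\label{matprop}
\end{equation}
Here $G$ propagates the traceless part and $G^0$ the trace. Both equal $G_{\rm B}$ at $\hbar=0$.

For any traceless matrix $Y$, the action $S_N$ is invariant under
\[
\delta\psi_i=\sum_jT_{ij}Y\psi_j,\qquad \delta\bar\psi_j=-\sum_i\bar\psi_iYT_{ij}.
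\]
This transformation moves the background by the traceless matrix $(Q\Psi)_\alpha Y$. The exact Ward identity of the matrix model is therefore
\begin{equation}
G^{-1}Q\Psi+Q^{\rm T}J=0\qquad\text{for every }N,
\label{WardN}
\end{equation}
and it involves only the traceless propagator.

Next, evaluate the complete 2PI series $\Phi_N$ of the matrix model on Eq.~(\ref{matprop}). Its Wick contractions correspond one to one to those of Eq.~(\ref{S}), and the trace supplies the cyclic order in (i). If every line carries the first term of Eq.~(\ref{matprop}), a diagram has its scalar value times $N^\chi$, where $\chi$ is the Euler characteristic of its ribbon graph.\cite{tHooft74} We have $\chi=2$ for planar diagrams and $\chi\le0$ otherwise.

Suppose instead that $k\ge1$ lines carry the second term. Each such line is deleted from the ribbon graph and supplies a factor $N^{-2}$. If $n$ components remain, the power of $N$ is at most $2n-2k$. For $n=1$ this is not positive. For $n\ge2$, each component meets at least three deleted lines because the diagram is 2PI. Then $2k\ge3n$, and the power is negative. Hence, at each loop order,
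\begin{equation}
\Phi_N[\Psi,G,G^0]=N^2\Phi^{\rm pl}[\Psi,G]+O(1),
\label{count}
\end{equation}
where the remainder is a polynomial in $\Psi,G,G^0$ whose coefficients are bounded in $N$.

The exact solution is stationary, in particular, under variations of the form (\ref{matprop}). This gives
\begin{align}
G^{-1}&=\hat K+\frac{2}{\hbar(N^2-1)}\frac{\partial\Phi_N}{\partial G},\nonumber\\
(G^0)^{-1}&=\hat K+\frac2\hbar\frac{\partial\Phi_N}{\partial G^0},\qquad
J=\hat K\Psi+\frac1{N^2}\frac{\partial\Phi_N}{\partial\Psi}.\nonumber
\end{align}
Solve these equations recursively in $\hbar$. By Eq.~(\ref{count}), each coefficient of $G^0$ stays bounded as $N\to\infty$, and each coefficient of $G$ and $J$ tends to that of the solution of Eq.~(\ref{eom}) with $\Phi=\Phi^{\rm pl}$. The limit of Eq.~(\ref{WardN}) is $R=0$.

It remains to prove convergence. A 2PI diagram with $L\ge2$ loops has $l\le3L-3$ lines and $v\le2L-2$ vertices. There are at most $12^l$ rooted planar maps with $l$ edges.\cite{Tutte63} At each vertex there are at most six choices for the labels and the position of the condensate leg. Symmetry factors are at most one, and the value of a diagram is bounded by
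\[
\Bigl(\sum_{ij}|V_{ij}|\Bigr)^{v}\,(\max|G|)^{l}\,(1+\max|\Psi|)^{v}.
\]
Thus $|\Phi^{\rm pl}_L|\le A^L$ for some constant $A$, uniformly on bounded sets of complex $(\Psi,G)$, and $\Phi^{\rm pl}$ is analytic for small $\hbar$. The implicit function theorem at $(\hbar,G)=(0,G_{\rm B})$ gives an analytic solution of Eq.~(\ref{eom}). All Taylor coefficients of $R$ vanish, so $R=0$. \proofend

The matrices are only a device of the proof. The functional $\Phi^{\rm pl}$ depends on the condensate and the single propagator of the physical gas.

\section{Identities for the weights\label{sec4}}

From here on we need only one species, a contact interaction with arbitrary $\lambda_i$, and $T=1$. We set $c=0$ on diagrams that are not 2PI. The power of $\hbar$ in a diagram is fixed by its topology and will usually be suppressed.

\subsection{Diagrams for $R$}

To keep track of symmetry factors, number the $v$ vertices of a diagram and the four legs of each vertex. Every numbered diagram then has the prefactor $(-1)^{v-1}/(v!\,24^v)$ and a factor $2\lambda_i$ per vertex. Weights do not depend on the numbering.

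The vector $R$ is a sum of diagrams $A$ with one open leg. We call the vertex of that leg the \emph{root} and denote the label of the leg by $\sigma$. By Eq.~(\ref{R}), the weight of $A$ in $R$ is
\begin{equation}
r(A)=\sigma\,c(A^\circ)+\sum_pu_p\,c(A^p).
\label{rA}
\end{equation}
In $A^\circ$ the open leg is made a condensate leg. The sum runs over the condensate legs $p$ of $A$, with labels $u_p$, and in $A^p$ the leg $p$ is joined to the open leg by a line.

Distinct diagrams are linearly independent when $X$ is large and the lines are arbitrary. To see this, extract the coefficient of $\lambda_{i_1}\cdots\lambda_{i_v}$ for distinct sites. Each monomial in it records the labeled diagram from which it came. The same holds for diagrams with normal lines only.

\subsection{The Dyson equation}

Write $G^{-1}=g^{-1}+\Lambda$, where $g^{-1}$ is the normal part and $\Lambda$ consists of the anomalous blocks $\Lambda_t=\Sigma_{tt}$, $t=\pm$. Since $K$ is arbitrary, we may use $g$ as the free variable. Iterating the Dyson equation turns every diagram into a formal series in $\lambda$ of linearly independent diagrams with normal lines $g$. An identity is said to hold \emph{on shell} if it holds after this substitution. Both $\Lambda_t$ are nonzero on shell, because they begin with $\lambda\Psi_{-t}^2$.

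A \emph{bead} is a connected diagram with two open legs and no bridge, a bridge being a line whose removal disconnects the diagram. On shell, a line becomes a sum of chains of beads,
\begin{equation}
G_{ss'}=\sum_k(-1)^k\,g\Lambda_{-s}\,g\Lambda_{s}\,g\Lambda_{-s}\cdots g ,
\label{chain}
\end{equation}
with $k$ factors $\Lambda$. Here $k$ is even if $s'=-s$ and odd if $s'=s$. Chains multiply as in a tensor algebra over the space of beads. Sandwiching $QG^{-1}+G^{-1}Q=Q\Lambda+\Lambda Q$ between two factors $G$ gives
\begin{equation}
\sum_tG_{st}\,(2t\Lambda_t)\,G_{ts'}=(s+s')\,G_{ss'} .
\label{rot}
\end{equation}
The next lemma shows that this is the only way in which a single bead can be absorbed into a line.

\begin{lemma}\label{lem:chain}
Let $G_\ell=G_{s_\ell s'_\ell}$, $\ell=1,\dots,m$, be lines with fixed labels. Let $\Xi_\ell^{tt'}$ be combinations of beads with leg labels $t,t'$, and put $\tilde G_\ell=\sum_{tt'}G_{s_\ell t}\Xi_\ell^{tt'}G_{t's'_\ell}$. Suppose that, on shell and for some number $a$,
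\begin{equation}
a\bigotimes_\ell G_\ell+\sum_\ell G_1\otimes\cdots\otimes\tilde G_\ell\otimes\cdots\otimes G_m=0 .
\label{tensor}
\end{equation}
Then there are numbers $\kappa_\ell$ such that, on shell,
\begin{equation}
\Xi_\ell^{t,-t}=0,\quad \Xi_\ell^{tt}=2\kappa_\ell\,t\Lambda_t,\quad a+\sum_\ell\kappa_\ell(s_\ell+s'_\ell)=0 .
\label{chainres}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} In every slot $j\ne\ell$, apply a linear functional that equals one on $G_j$. This gives $\tilde G_\ell=bG_\ell$ for some number $b$. We now drop the index $\ell$.

Chains containing a bead with labels $(t,-t)$ come only from $G_{st}\Xi^{t,-t}G_{-t,s'}$. A tensor algebra has no zero divisors, so $\Xi^{t,-t}=0$.

Now compare chains of $k$ beads. Up to a common sign, $bG_{ss'}$ gives $-b\,\Lambda_{-s}\otimes\Lambda_s\otimes\cdots$. The term $\tilde G$ gives the sum of the $k$ products in which one $\Lambda_t$ is replaced by $\Xi^{tt}$. Take $k\ge2$ and apply functionals to all factors but one. We find $\Xi^{-s,-s}=x\Lambda_{-s}$ and $\Xi^{ss}=y\Lambda_s$ with numbers $x,y$. Then $\lceil k/2\rceil x+\lfloor k/2\rfloor y=-b$ for all allowed $k$, so $x+y=0$. This is the second relation in Eq.~(\ref{chainres}). The third follows from Eq.~(\ref{rot}). \proofend

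\subsection{The difference of two gapless series}

Let two gapless series first differ at $L\ge2$ loops. Call the difference of their $L$-loop terms $\Delta$, and its weights $\delta$. The lowest term of $R$, namely $S_{\rm int}''Q\Psi+QS_{\rm int}'$, vanishes identically. The two propagators differ by $O(\hbar^{L-1})$, so their difference enters $R$ only at order $\hbar^L$. At order $\hbar^{L-1}$ we are left with
\begin{equation}
\frac{\partial\Delta}{\partial G}\,Q\Psi=0\qquad\text{at }G=G_{\rm B}.
\label{lin}
\end{equation}
This is an on-shell identity for the series $\Phi_0+\hbar\Phi_1$, in which $\Lambda_t=\lambda\Psi_{-t}^2$.

Let $B$ be a connected diagram with $L-1$ loops and one open leg, in which the root has at least two line ends and every other vertex has at least three. Every diagram in Eq.~(\ref{lin}) is such a $B$, possibly with one extra vertex placed on a line $\ell$. The extra vertex arises from the vacuum diagram $B^\ell$, obtained by joining the open leg to a new cubic vertex on $\ell$. After the on-shell substitution, $B$ is recovered by suppressing all vertices with two line ends other than the root. So Eq.~(\ref{lin}) holds separately for each labeled $B$. It has the form (\ref{tensor}) with $a=\sum_pu_p\delta(B^p)$.

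Write $\delta(t,t',u)$ for $\delta(B^\ell)$ when the new vertex has labels $t,t'$ on $\ell$ and $u$ toward the root. The bead on $\ell$ is $\Xi^{tt'}=-\sum_u\delta(t,t',u)\,S'''_{tt'u}\,u\Psi_u$, that is,
\begin{align}
\Xi^{t,-t}&=-2\lambda\Psi_+\Psi_-\,[\delta(t,-t,+)-\delta(t,-t,-)],\nonumber\\
\Xi^{tt}&=2t\Lambda_t\,\delta(t,t,-t).\nonumber
\end{align}
Lemma~\ref{lem:chain} gives
\[
\delta(t,-t,+)=\delta(t,-t,-),\qquad \delta(+,+,-)=\delta(-,-,+).
\]
Any line at any cubic vertex of a 2PI diagram can serve as the line toward the root. The resulting equalities connect all six labelings of that vertex. Thus \emph{$\delta$ does not depend on the labels at cubic vertices}. The last relation in Eq.~(\ref{chainres}) becomes
\begin{equation}
\sum_pu_p\,\delta(B^p)+\sum_hs_h\,\delta(B^{\ell(h)})=0,
\label{master}
\end{equation}
where $h$ runs over the line ends of $B$, with label $s_h$ and line $\ell(h)$.

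For $L=2$, the diagram $B$ is the root with one line. A normal line gives $\delta_{\rm n}=0$, and an anomalous line gives $\delta_{\rm a}=2\delta_{\rm s}$. Comparing with the complete series, we find that every gapless series has
\begin{equation}
c_{\rm n}=1,\qquad c_{\rm s}=\tfrac12(1+c_{\rm a}),
\label{twoloop}
\end{equation}
for all labelings of the sunset. This agrees with Eqs.~(\ref{PhiK}) and (\ref{plweights}).

\subsection{Reduction to cubic graphs}

Now let $L\ge3$. Consider a quartic vertex of a diagram $D$, with labels $s_1,\dots,s_4$. For each of the three pairings $P$ of its legs, let $e_P$ be the product of the two labels in either pair. Let $D_P$ be the diagram in which the vertex is split according to $P$ into two cubic vertices joined by a line. We claim that
\begin{equation}
\delta(D)=-\sum_Pe_P\,\delta(D_P).
\label{split}
\end{equation}

If $D$ is not 2PI, no $D_P$ is 2PI, and both sides vanish. Otherwise, cut the line at leg 4, make that leg a condensate leg, and leave the other end open. Apply Eq.~(\ref{master}) to the resulting $B$, and vary the labels at this vertex alone. In all diagrams that occur, except $D$ itself, the vertex is cubic. Hence
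\[
s_4\,\delta(D)+\sum_{h=1}^3s_h\,\delta(D_{P(h4)})=b,
\]
where $P(h4)$ pairs $h$ with 4 and $b$ is independent of $s_1,\dots,s_4$. The part of $\delta(D)$ that is odd under reversal of these four labels is therefore $bs_4$. Cutting leg 3 instead shows that it is also $b's_3$. Since $s_3s_4$ takes both signs, $b=0$, which proves Eq.~(\ref{split}).

Consequently $\delta$ is determined by its values $w(H)$ on unlabeled cubic graphs $H$ with $2L-2$ vertices.

These values obey a further relation. Take a path of three vertices in a 2PI cubic graph, and number its five remaining line ends $0,\dots,4$. Assume that the line at 0 leads to a vertex outside the path. There are fifteen ways of connecting the five ends by a tree with three cubic vertices. Let $M_k$ be the sum of $w$ over the three ways in which $k$ is attached to the middle vertex. Then
\begin{equation}
M_1=M_2=M_3=M_4 .
\label{Jordan}
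\end{equation}
(This is the graphical form of the linearized Jordan identity, although we shall not use that fact.)

To prove it, form $B$ by leaving the far end of line 0 open and replacing the path by one quartic vertex $z$ with legs $1,\dots,4$. In Eq.~(\ref{master}), the terms belonging to each cubic vertex other than the root cancel by Eq.~(\ref{split}). The terms belonging to the root vanish, because their diagrams have a self-loop or two cubic vertices joined by two lines. What remains is $\sum_{h=1}^4s_h\delta(B^{\ell(h)})=0$.

Splitting $z$ by Eq.~(\ref{split}) turns this into $\sum_{h,P}s_he_Pw_{h,P}=0$. Here $w_{h,P}$ belongs to the tree in which 0 and $h$ share a vertex and the partner of $h$ in $P$ is in the middle. Multiply by $s_k$ and sum over the six labelings of $z$. The sum of $s_ks_he_P$ is $6$ if $P$ pairs $h$ with $k$, and is $-2$ otherwise. We obtain $8M_k=2(M_1+M_2+M_3+M_4)$, which is Eq.~(\ref{Jordan}).

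\section{Uniqueness of $\Phi$\label{sec5}}

\subsection{Partial summations}

\begin{theorem}\label{thm:two}
A gapless partial summation that keeps the anomalous HFB diagram is the complete series. A gapless partial summation that drops it coincides with $\Phi^{\rm pl}$ for contact interactions.
\end{theorem}

The proof rests on a sign property of Eq.~(\ref{Jordan}). In the following lemma, ``nonplanar'' refers to the abstract graph.

\begin{lemma}\label{lem:sign}
Let $L\ge3$. Let $w$ be real, vanish on graphs that are not 2PI, and satisfy Eq.~(\ref{Jordan}). If $w\ge0$ on all nonplanar cubic graphs, then $w=0$.
\end{lemma}

\noindent\emph{Proof.} Suppose $w\ne0$. Among all graphs with $w\ne0$, choose one that has a cycle $C$ of the least possible length $\gamma$. A 2PI cubic graph with at least four vertices has no self-loops or multiple lines, so $\gamma\ge3$. By minimality $C$ has no chords, and $\gamma$ lines leave it.

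Apply Eq.~(\ref{Jordan}) to three consecutive vertices of $C$. Call the lines that leave $C$ there $p,m,q$, in this order, and let $a,b$ be the two line ends that continue $C$. Take $p$ as line 0 and use $M_m=M_a$.

In the three graphs of $M_a$, the cycle has length $\gamma-1$, so $M_a=0$. One graph of $M_m$ has $a$ and $b$ at the same vertex. Its cycle has length $\gamma-2$, so its weight is also zero. The other two are the original graph and the graph with $p$ and $q$ exchanged. Hence \emph{exchanging the outgoing lines at two vertices that are two steps apart on $C$ reverses the sign of $w$}. The new graph again has $w\ne0$ and a cycle of length $\gamma$, so such exchanges can be repeated.

For $\gamma=3$ or $4$, the exchange is a reflection of $C$ and gives an isomorphic graph. Then $w=-w$, a contradiction. So $\gamma\ge5$.

After at most one exchange we have a graph $H$ with $w(H)<0$, which is planar by hypothesis. By Euler's formula, a simple planar cubic graph has a cycle of length at most five. Thus $\gamma=5$. On a pentagon the exchanges generate all permutations of the five outgoing lines. Every even permutation therefore gives a graph with $w<0$, which must also be planar.

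The graph $H-C$ is connected, since each of its components is attached by at least three of the five lines. Choose four of these lines and a tree in $H-C$ that connects them. No vertex has degree above three, so the tree contains two vertex-disjoint paths that join the four lines in pairs.

The even permutations of four objects act transitively on their three pairings. So some even permutation makes the ends of the two paths alternate around $C$. In a plane drawing of the resulting graph, the connected graph $H-C$ lies on one side of $C$, where two paths with alternating ends must meet. This is a contradiction. \proofend

\noindent\emph{Proof of Theorem~\ref{thm:two}.} Restrict to contact interactions, and let $c$ be the weights of the summation.

If $c_{\rm a}=1$, Eq.~(\ref{twoloop}) shows that it agrees with the complete series through two loops. Suppose that the two first differ at $L\ge3$. The difference $\delta=1-c$ is nonnegative. Lemma~\ref{lem:sign} gives $w=0$, and Eq.~(\ref{split}) then gives $\delta=0$, a contradiction. So $c\equiv1$, which means that every diagram is kept.

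If $c_{\rm a}=0$, the summation agrees with $\Phi^{\rm pl}$ through two loops, and $\Phi^{\rm pl}$ is gapless by Theorem~\ref{thm:planar}. On nonplanar graphs $c^{\rm pl}=0$, so $\delta=c-c^{\rm pl}\ge0$ there. The same argument gives $c=c^{\rm pl}$. \proofend

The proof uses only $c_{\rm a}\in\{0,1\}$ and $0\le c\le1$, so it also covers fractional weights in that range. In particular, no extension of the HFB theory by ring, ladder, fluctuation-exchange, or parquet diagrams is gapless.

\subsection{Finite sums}

Weights of either sign can be treated when only finitely many are nonzero.

\begin{theorem}\label{thm:finite}
For one species with a contact interaction, $\Phi^{\rm K}$ is the only gapless skeleton series with finitely many nonzero weights. The weights may be arbitrary complex numbers.
\end{theorem}

\noindent\emph{Proof.} We first show that $R=0$ on shell forces every coefficient $r(A)$ to vanish. We then solve $r(A)=0$.

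Consider a connected diagram with one or two open legs and no bridge. An \emph{insertion} is a nonempty set of vertices that carries no open leg and is attached to the rest by exactly two lines. The union of two overlapping or adjacent insertions is again an insertion, by submodularity of the cut size. So the diagram arises in a unique way from a diagram without insertions, its \emph{core}, by placing chains of beads on lines. The on-shell substitution does not change the core.

For $s=\pm$, let $n_s$ be the largest number of vertices in a diagram of $\Phi$ that contains a line $G_{ss}$. This number is finite by assumption, and $n_s\ge1$ because of $\Phi_1$. The diagrams of $\Lambda_s$ are cores, and at least one with $n_s$ vertices has a nonzero coefficient.

Call a finite combination of such open diagrams \emph{admissible} if
\begin{itemize}
\item[(a)] no diagram in it has two disjoint insertions, and
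\item[(b)] every diagram in it that contains a line $G_{ss}$ has at most $n_s$ vertices.
\end{itemize}
We claim that an admissible combination that vanishes on shell has only zero coefficients. The proof is by induction on the largest number of vertices.

The part belonging to each labeled core vanishes separately on shell. By (a), each diagram in this part is the core with at most one bead on one line. The part therefore has the form (\ref{tensor}), and Lemma~\ref{lem:chain} applies.

Suppose that $\kappa_\ell\ne0$, and put $s=s_\ell$. Then $\Xi_\ell^{ss}$ equals a nonzero multiple of $\Lambda_s$ on shell. Comparing cores, we see that $\Xi_\ell^{ss}$ contains a diagram with at least $n_s$ vertices. In the original combination, this bead is attached to the core by the line $G_{ss}$. That gives a diagram with a line $G_{ss}$ and more than $n_s$ vertices, contrary to (b).

Hence all $\kappa_\ell$ vanish. It follows that $a=0$ and that every $\Xi_\ell^{tt'}$ vanishes on shell. Each $\Xi_\ell^{tt'}$ is admissible and has fewer vertices, so its coefficients vanish by induction. This proves the claim.

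The combination $R$ is admissible. The diagrams of $\partial\Phi/\partial\Psi$ have no bridges or insertions. A diagram of $\Sigma Q\Psi$ is a 2PI diagram with one line removed. It has no bridge, and every insertion in it contains the far end of the removed line. This gives (a), and (b) is clear. Thus $r(A)=0$ for all $A$.

Let $D$ be a 2PI diagram with a cubic vertex $y$ and at least two vertices. The line ends at $y$ have labels $t,t,-t$. Cut the line at the end labeled $-t$, make that end a condensate leg, and leave the other end open. In the resulting $A$, the vertex $y$ has only two line ends. The only 2PI diagrams in Eq.~(\ref{rA}) come from the two condensate legs of $y$, and both are $D$. Hence $r(A)=-2t\,c(D)$, and $c(D)=0$.

Finally, let $D$ have at least two vertices, all quartic, and cut any line in the same way. Now $A^\circ$ has cubic vertices, so $c(A^\circ)=0$, and $r(A)=\pm c(D)$. Again $c(D)=0$.

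Only diagrams with one vertex survive. Then $c_{\rm s}=0$, and Eq.~(\ref{twoloop}) gives $c_{\rm n}=1$ and $c_{\rm a}=-1$. This is $\Phi^{\rm K}$, which is gapless by Sec.~\ref{sec:calG}. \proofend

\section{Summary\label{sec6}}

We have constructed a conserving and gapless 2PI approximation for BECs beyond first order, and have shown how few such approximations exist. The three gapless series found here are distinguished by the weight of the anomalous HFB diagram:
\begin{center}
\begin{tabular}{cccl}
\hline
$c_{\rm a}$ & $c_{\rm s}$ & series & characterization\\
\hline
$1$ & $1$ & complete & only summation with $c_{\rm a}=1$\\
$0$ & $1/2$ & $\Phi^{\rm pl}$ & only summation with $c_{\rm a}=0$\\
$-1$ & $0$ & $\Phi^{\rm K}$ & only finite series\\
\hline
\end{tabular}
\end{center}
The characterizations refer to contact interactions.

These results settle the status of the one-particle-reducible self-energy of Refs.~\onlinecite{Kita09,Kita14}. Any finite gapless functional beyond first order that starts from the Bogoliubov theory must contain non-2PI diagrams, even if Goldstone's theorem is required only on shell. Conservation and gaplessness alone do not call for such diagrams, however. The planar series has both properties with an irreducible self-energy, includes collision terms, and applies to mixtures.

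Several limits should be stated. The planar series keeps only half of the sunset weight, so it is not exact at two loops. By Theorem~\ref{thm:two}, no gapless partial summation short of the complete one can do better. Its truncations are not exactly gapless, although their errors decrease geometrically within the radius of convergence. That radius is established for a finite system with an invertible Bogoliubov operator, and we have not treated the infrared behavior of the thermodynamic limit. The uniqueness theorems concern approximations that are gapless for inhomogeneous systems as well as uniform ones. Finally, we do not know whether infinite series with general weights can be gapless for other values of $c_{\rm a}$.

\end{document}
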